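\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\hght}{ht}
\DeclareMathOperator{\rsig}{s_{rat}}
\DeclareMathOperator{\csig}{s_{rel}}
\DeclareMathOperator{\dsig}{s_{dual}}
\DeclareMathOperator{\ehk}{e_{HK}}
\newcommand{\mf}{\mathfrak}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Dual and relative F-rational signature]{A short proof that dual F-signature\\ equals relative F-rational signature}
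\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smirnov and Tucker proved that Sannai's dual F-signature is a limit, that it equals the relative F-rational signature, and that it is lower semicontinuous. Their proof depends on a long inductive construction of linear maps with independent images.

We show that such maps exist by a short count, and we give a complete proof of their theorem on this basis. The count also lowers the error term from quartic to linear in the Cohen--Macaulay type.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\mf m,k)$ be a $d$-dimensional Noetherian local ring of characteristic $p>0$, and let $F_*^e$ denote restriction of scalars along the $e$th power of Frobenius. We assume that $R$ is F-finite, that is, $F_*R$ is finitely generated. By a theorem of Kunz \cite{Kunz1}, the singularity of $R$ is exactly the obstruction to $F_*^eR$ being free. Two numbers measure this obstruction: Monsky's Hilbert--Kunz multiplicity $\ehk(I)=\lim_{e} \ell(R/I^{[p^e]})/p^{ed}$ of an ideal of finite colength \cite{Monsky}, and the F-signature of Huneke and Leuschke \cite{HL}, which is the limiting proportion of free summands in $F_*^eR$.

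The F-signature vanishes unless $R$ is strongly F-regular, so the larger class of F-rational rings calls for a different invariant. For a Cohen--Macaulay ring with canonical module $\omega_R$, Sannai \cite{Sannai} introduced the \emph{dual F-signature}
\[
\dsig(R)=\limsup_{e\to\infty}\frac{b_e(R)}{[k:k^{p^e}]\,p^{ed}},
\]
where $b_e(R)$ is the largest $n$ such that $F_*^e\omega_R$ maps onto $\omega_R^{\,n}$. By analogy with the F-signature, one asks for five properties.
\begin{enumerate}
\item The limit superior is a limit.
\item $\dsig(R)\ge 0$, with strict inequality exactly when $R$ is F-rational.
\item $\dsig(R)\le 1$, with equality exactly when $R$ is regular.
\item $\dsig(R)\le\dsig(R_{\mf p})$ for all primes $\mf p$.
\item The function $\mf p\mapsto\dsig(R_{\mf p})$ is lower semicontinuous.
\end{enumerate}

Properties (b)--(d) go back to Sannai, who used the work of Hochster and Yao \cite{HY} on drops in Hilbert--Kunz multiplicity. Smirnov and Tucker \cite{ST} settled (a) and (e) by normalizing these drops. They defined the \emph{relative F-rational signature}
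\[
\csig(R)=\inf_{Q\subsetneq I}\frac{\ehk(Q)-\ehk(I)}{\ell(I/Q)},
\]
where $Q$ runs over the ideals generated by a full system of parameters (\emph{parameter ideals}) and $I$ over all larger ideals. The purpose of this paper is to give a short proof of their main theorem \cite[Corollaries~5.6 and~5.9, Theorem~5.10]{ST}.

\begin{theorem*}[Theorems~\ref{compare} and~\ref{main}, Corollaries~\ref{exists} and~\ref{core}]
For every F-finite Cohen--Macaulay local ring $R$, the sequence defining $\dsig(R)$ converges to $\csig(R)$. On the spectrum of any F-finite Cohen--Macaulay ring this convergence is uniform and the limit is lower semicontinuous. All of \textup{(a)--(e)} hold.
\end{theorem*}

The difficulty is to produce enough surjections onto $\omega_R$. Smirnov and Tucker recognized this as a problem of linear algebra, in the spirit of Hall's marriage theorem. For subspaces $H\subseteq\Hom_k(V,W)$ and $U\subseteq V$, write $H(U)=\sum_{h\in H}h(U)$. We prove the following form of their criterion.

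\begin{theorem*}[Theorem~\ref{count}]
Let $V,W$ be finite-dimensional vector spaces over any field, and put $t=\dim V$. If $\dim H(U)\ge(n+t+1)\dim U$ for all subspaces $U\subseteq V$, then there is an injection $V^n\to W$ whose $n$ components lie in $H$.
\end{theorem*}

In \cite[Appendix~A]{ST} this is shown with $t^2(t^2-1)/6$ in place of $t+1$. The maps are built there by nested inductions, which raise a rank one step at a time while modifying the maps already chosen. The recent sequel \cite[Section~2]{ST2} draws its basic estimate from the same appendix. We count the bad choices instead. A tuple $(v_1,\dots,v_n)$ spanning an $r$-dimensional space depends on at most $r(n+t)$ parameters, whereas the equation $\sum h_i(v_i)=0$ imposes at least $r(n+t+1)$ linear conditions on $(h_1,\dots,h_n)$. So some choice of maps kills no nonzero tuple. A quadratic bound over infinite fields was expected in \cite[Remark~A.2]{ST}; Example~\ref{wedge} shows that linear growth is optimal.

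The counting technique is classical. Over a finite field it is the union bound familiar from the Gilbert--Varshamov bound for linear codes. Over an infinite field it is a dimension count on an incidence variety, as used for maps of maximal rank by Diaz and Kleiner \cite{DK}, among others. Related independence statements with an additive error were obtained by a different method, for generic forms and for secant varieties, in \cite{Nenashev, BC}.

We also shorten the commutative algebra. As in \cite{ST}, the plan is to compare $b_e(R)$ with relative Hilbert--Kunz functions and then to use uniform convergence. We make the comparison directly in $F_*^eR/QF_*^eR$, where the upper bound for $b_e(R)$ is visible for all pairs $Q\subsetneq I$ at once. This removes three steps of the original proof: the reduction to socle ideals, the change of parameters through local cohomology, and the Cartier signature. No result of \cite{ST} or \cite{ST2} is used.

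\subsection{Structure of the paper}
Section~\ref{prelim} lists the standard facts that we need. Section~\ref{uniform} gives a short proof of the required case of Polstra's uniform convergence theorem. The main theorem is proved in Section~\ref{dual}. The count is carried out in Appendix~\ref{linear}, which is independent of the rest and may be read first.

\section{Preliminaries}\label{prelim}

All rings are commutative, Noetherian, and F-finite of characteristic $p$, and all modules are finitely generated. We write $\mu(M)$ for the least number of generators of $M$, even if the ring is not local. The functor $F_*^e$ is exact and commutes with localization.

\subsection{The degree of Frobenius}
For a prime $\mf p$ with residue field $k(\mf p)$, set
\[
\delta(\mf p)=[k(\mf p):k(\mf p)^p],\qquad \alpha(\mf p)=\delta(\mf p)\,p^{\hght\mf p}.
\]
Kunz \cite[Proposition~2.3]{Kunz2} proved that
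\begin{equation}\label{kunz}
\delta(\mf q)=\delta(\mf p)\,p^{\dim R_{\mf p}/\mf qR_{\mf p}}\qquad\text{for all primes }\mf q\subseteq\mf p.
\end{equation}
If $R$ is Cohen--Macaulay, its localizations are equidimensional, so $\alpha(\mf p)=\delta(\mf q)$ for every minimal prime $\mf q\subseteq\mf p$. Thus $\alpha$ is constant on each irreducible component of $\Spec R$, and hence on each connected component. The denominator in the definition of $\dsig(R_{\mf p})$ is $\alpha(\mf p)^e$.

\subsection{Canonical modules}
An F-finite ring is a quotient of an F-finite regular ring \cite[Remark~13.6]{Gabber}. Hence a Cohen--Macaulay ring $R$ has a module $\omega_R$ that localizes to a canonical module at every prime.

Suppose that $(R,\mf m,k)$ is Cohen--Macaulay and local. Let $Q$ be a parameter ideal, and write $M^\dagger=\Hom_R(M,\omega_R)$. We use the following facts from \cite[Section~3.3]{BH}.
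\begin{itemize}
\item[(D1)] The functor $(-)^\dagger$ is a duality on maximal Cohen--Macaulay modules.
\item[(D2)] The module $E=\omega_R/Q\omega_R$ is the injective hull of $k$ over $R/Q$. For $M$ maximal Cohen--Macaulay, the natural map $M^\dagger/QM^\dagger\to\Hom_{R/Q}(M/QM,E)$ is an isomorphism.
\item[(D3)] The module $F_*^eR$ is maximal Cohen--Macaulay, and $(F_*^eR)^\dagger\cong F_*^e\omega_R$.
\end{itemize}
The \emph{type} of $R$ is the number $\dim_k (Q:\mf m)/Q=\mu(\omega_R)$.

\section{Relative Hilbert--Kunz functions}\label{uniform}

\begin{definition}
Let $(R,\mf m,k)$ be a local ring and $Q\subsetneq I\subseteq R$ be ideals of finite colength. For an $R$-module $M$, put
\[
\lambda_{Q,I}(M)=\frac{\ell(IM/QM)}{\ell(I/Q)},
\qquad\text{and put}\qquad
s(Q,I)=\frac{\ehk(Q)-\ehk(I)}{\ell(I/Q)}.
\]
\end{definition}

We have $IF_*^eR/QF_*^eR=F_*^e(I^{[p^e]}/Q^{[p^e]})$, and $F_*^e$ multiplies lengths by $[k:k^{p^e}]$. Therefore
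\begin{equation}\label{limit}
\lambda_{Q,I}(F_*^eR)=[k:k^{p^e}]\,\frac{\ell(I^{[p^e]}/Q^{[p^e]})}{\ell(I/Q)},
\qquad
\lim_{e\to\infty}\frac{\lambda_{Q,I}(F_*^eR)}{\alpha(\mf m)^e}=s(Q,I).
\end{equation}

\begin{remark}\label{unit}
We allow $I=R$, with $\ehk(R)=0$. For a parameter ideal $Q$ in a Cohen--Macaulay ring, $\ehk(Q)=\ell(R/Q)$. So $s(Q,R)=1$, while $\ehk(\mf m)\ge1$ gives $s(Q,\mf m)\le 1$ if $Q\neq\mf m$. The convention thus affects $\csig(R)$ only when $R$ is a field, where it gives the value $1$.
\end{remark}

The two results of this section are known, and we prove them for completeness. The lemma underlies the global Hilbert--Kunz multiplicity of \cite{DSPY}. The proposition is a case of \cite[Theorem~3.6]{Polstra}, and its proof follows the method of \cite{Tucker, PT}.

\begin{lemma}\label{generators}
Let $T$ be an $R$-module and $a>0$ be a real number such that $\delta\le a$ on $\Supp T$. Then $\mu(F_*^eT)=O(a^e)$.
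\end{lemma}
\begin{proof}
If $a<1$, then $T=0$. By induction we may therefore assume the lemma for $a/p$. Since $\mu$ is subadditive on short exact sequences, a prime filtration reduces us to $T=R/\mf q$. Then $F_*T$ has rank $\delta(\mf q)\le a$ over $R/\mf q$, so there is an exact sequence
\[
T^{\delta(\mf q)}\to F_*T\to T'\to 0
\]
in which every prime of $\Supp T'$ strictly contains $\mf q$. By \eqref{kunz}, $\delta\le a/p$ on $\Supp T'$. Applying $F_*^e$, we get
\[
\mu(F_*^{e+1}T)\le a\,\mu(F_*^eT)+O\big((a/p)^e\big).
\]
Thus $\mu(F_*^eT)/a^e$ grows by at most $O(p^{-e})$ at the $e$th step, and is bounded.
\end{proof}

\begin{proposition}\label{polstra}
Let $R$ be a reduced ring on whose spectrum $\alpha$ is constant. There is a constant $C$ such that, for all primes $\mf p$, all ideals $Q\subsetneq I$ of finite colength in $R_{\mf p}$, and all $e\ge1$,
\[
\left|\frac{\lambda_{Q,I}(F_*^eR_{\mf p})}{\alpha^e}-s(Q,I)\right|\le\frac{C}{p^e}.
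\]
\end{proposition}
\begin{proof}
The total ring of fractions of $R$ is a product of fields $K$ with $[K:K^p]=\alpha$, so $F_*R$ and $R^\alpha$ become isomorphic over it. Clearing denominators gives exact sequences
\[
R^\alpha\to F_*R\to T_1\to0,\qquad F_*R\to R^\alpha\to T_2\to 0
\]
with $T_1,T_2$ supported at primes of positive height. At such primes $\delta\le\alpha/p$. Lemma~\ref{generators} provides $C_0$ such that $\mu(F_*^eT_i)\le C_0(\alpha/p)^e$ for all $e$ and $i=1,2$.

Now fix $\mf p,Q,I$. The function $\lambda=\lambda_{Q,I}$ is additive on direct sums, does not increase on passing to a quotient, and has $\lambda(R_{\mf p})=1$. An exact sequence $M\to N\to T\to0$ of $R_{\mf p}$-modules makes $N$ a quotient of $M\oplus R_{\mf p}^{\mu(T)}$, so $\lambda(N)\le\lambda(M)+\mu(T)$. Applying $F_*^e$ to our two sequences and localizing, we obtain
\[
\left|\lambda(F_*^{e+1}R_{\mf p})-\alpha\,\lambda(F_*^eR_{\mf p})\right|\le C_0(\alpha/p)^e.
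\]
Divide by $\alpha^{e+1}$ and sum the geometric series. By \eqref{limit}, $C=2C_0$ works.
\end{proof}

\section{The dual F-signature}\label{dual}

\subsection{Comparison with relative Hilbert--Kunz functions}
We first turn surjections into injections. The next lemma is an Artinian form of an observation of Sannai \cite[Lemma~3.6]{Sannai}.

\begin{lemma}\label{injections}
Let $R$ be a Cohen--Macaulay local ring, $Q$ be a parameter ideal, and $M=F_*^eR$. Then $b_e(R)$ is the largest $n$ such that the $R$-module $(R/Q)^n$ embeds in $M/QM$.
\end{lemma}
\begin{proof}
By (D1) and (D3), the maps $F_*^e\omega_R\to\omega_R^{\,n}$ are the duals $\phi^\dagger$ of the maps $\phi\colon R^n\to M$. By Nakayama's lemma, $\phi^\dagger$ is onto if and only if $\phi^\dagger\otimes R/Q$ is onto. By (D2), the latter map is the Matlis dual of $\phi\otimes R/Q$, so it is onto if and only if $\phi\otimes R/Q$ is injective. Finally, every map $(R/Q)^n\to M/QM$ lifts to some $\phi$.
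\end{proof}

\begin{theorem}\label{compare}
Let $(R,\mf m,k)$ be a Cohen--Macaulay local ring of type $t$, let $Q$ be a parameter ideal, and let $e\ge 1$. Then
\begin{itemize}
\item[(1)] $\lambda_{Q,I}(F_*^eR)\ge b_e(R)$ for every ideal $I\supsetneq Q$;
\item[(2)] $\lambda_{Q,I}(F_*^eR)< b_e(R)+t+2$ for some ideal $I$ with $Q\subsetneq I\subseteq Q:\mf m$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $M=F_*^eR$ and $b=b_e(R)$. The embedding $(R/Q)^b\to M/QM$ of Lemma~\ref{injections} carries $(I/Q)^b$ into $IM/QM$. This proves (1).

For (2), consider the $k$-vector spaces
\[
V=(Q:\mf m)/Q,\qquad W=(Q:\mf m)M/QM.
\]
Each $y\in M$ defines a linear map $h_y\colon V\to W$ by $a\mapsto ay$. As $y\mapsto h_y$ is $R$-linear, these maps form a subspace $H\subseteq\Hom_k(V,W)$. The nonzero subspaces of $V$ are the $U=I/Q$ with $Q\subsetneq I\subseteq Q:\mf m$, and $H(U)=IM/QM$. Hence
\[
\dim H(U)/\dim U=\lambda_{Q,I}(M).
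\]
If (2) fails, then Theorem~\ref{count} applies with $n=b+1$. It yields $y_1,\dots,y_n\in M$ such that
\[
(R/Q)^n\to M/QM,\qquad (a_1,\dots,a_n)\mapsto\sum a_iy_i,
\]
is injective on the socle $V^n$. A nonzero kernel would meet the socle, so this map is injective. This contradicts Lemma~\ref{injections}.
\end{proof}

\subsection{Existence and semicontinuity}

\begin{theorem}\label{main}
Let $R$ be a Cohen--Macaulay ring. There is a constant $D$ such that, for all primes $\mf p$ and all $e\ge1$,
\[
\left|\frac{b_e(R_{\mf p})}{\alpha(\mf p)^e}-\csig(R_{\mf p})\right|\le\frac{D}{p^e}.
\]
\end{theorem}
\begin{proof}
We may treat the finitely many connected components separately, so assume that $\alpha$ is constant. If $R_{\mf p}$ is a field, both terms equal $1$. If $R_{\mf p}$ is not reduced, both terms equal $0$. Indeed, choose $0\ne a\in R_{\mf p}$ with $a^p=0$ and, by Krull's intersection theorem, a parameter ideal $Q$ not containing $a$. For $I=Q+\langle a\rangle$ we have $\lambda_{Q,I}(F_*^eR_{\mf p})=0$ for all $e\ge1$. So $\csig(R_{\mf p})=0$ by \eqref{limit}, and $b_e(R_{\mf p})=0$ by Theorem~\ref{compare}(1).

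In the remaining case, $R_{\mf p}$ is a localization of $R_{\mathrm{red}}$ and has positive dimension, so $\alpha\ge p$. Let $L_e$ be the infimum of $\lambda_{Q,I}(F_*^eR_{\mf p})$ over all parameter ideals $Q$ of $R_{\mf p}$ and all $I\supsetneq Q$. The type of $R_{\mf p}$ is at most $\mu(\omega_R)$. Theorem~\ref{compare}, and Proposition~\ref{polstra} applied to $R_{\mathrm{red}}$, give respectively
\[
0\le L_e-b_e(R_{\mf p})\le\mu(\omega_R)+2
\qquad\text{and}\qquad
\left|\frac{L_e}{\alpha^e}-\csig(R_{\mf p})\right|\le\frac{C}{p^e},
\]
with $C$ independent of $\mf p$ and $e$. Take $D=C+\mu(\omega_R)+2$.
\end{proof}

\begin{corollary}\label{exists}
Let $R$ be a Cohen--Macaulay ring. For every prime $\mf p$, the sequence defining $\dsig(R_{\mf p})$ converges to $\csig(R_{\mf p})$. The function $\mf p\mapsto\dsig(R_{\mf p})$ is lower semicontinuous.
\end{corollary}
\begin{proof}
The first claim is immediate from Theorem~\ref{main}. A surjection $(F_*^e\omega_R)_{\mf p}\to(\omega_R^{\,n})_{\mf p}$ extends to a surjection over a neighborhood of $\mf p$, and $\alpha$ is locally constant. So each function $\mf p\mapsto b_e(R_{\mf p})/\alpha(\mf p)^e$ is lower semicontinuous, and the same holds for their uniform limit.
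\end{proof}

\subsection{Detecting singularities}
We have proved (a) and (e). To recover Sannai's properties (b)--(d), recall that a local ring is F-rational if every parameter ideal $Q$ equals its tight closure $Q^*$, and that such a ring is normal. We quote three results about a Cohen--Macaulay local ring $(R,\mf m)$.
\begin{itemize}
\item $\ehk(Q^*)=\ehk(Q)$ for every parameter ideal $Q$ \cite[Theorem~8.17]{HH}.
\item If $R$ is excellent and F-rational, then the infimum $\rsig(R)$ of $\ehk(Q)-\ehk(I)$, over parameter ideals $Q$ and ideals $I\supsetneq Q$, is positive \cite[Theorem~4.1]{HY}. F-finite rings are excellent by \cite{Kunz2}.
\item If $R$ is not regular, then $\ehk(\mf m)>1$ \cite[Theorem~1.5]{WY}.
\end{itemize}

\begin{corollary}\label{core}
Properties \textup{(b)}, \textup{(c)}, and \textup{(d)} hold for every Cohen--Macaulay local ring $(R,\mf m)$.
\end{corollary}
\begin{proof}
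We may assume that $R$ is not a field. Let $t$ be its type.

(b) Clearly $\dsig(R)\ge0$. If some parameter ideal has $Q\ne Q^*$, then $\dsig(R)=\csig(R)\le s(Q,Q^*)=0$. Conversely, let $R$ be F-rational. Then $R$ is reduced of positive dimension, and $s(Q,I)\ge\rsig(R)/t$ whenever $Q\subsetneq I\subseteq Q:\mf m$. By Theorem~\ref{compare}(2) and Proposition~\ref{polstra},
\[
\frac{b_e(R)+t+2}{\alpha^e}\ge\frac{\rsig(R)}{t}-\frac{C}{p^e}.
\]
In the limit, $\dsig(R)\ge\rsig(R)/t>0$.

(c) If $R$ is regular, then $\omega_R\cong R$ and $F_*^eR$ is free of rank $\alpha^e$ by \cite{Kunz1}, so $\dsig(R)=1$. Otherwise any parameter ideal $Q$ differs from $\mf m$, and
\[
\dsig(R)=\csig(R)\le s(Q,\mf m)=\frac{\ell(R/Q)-\ehk(\mf m)}{\ell(R/Q)-1}<1.
\]

(d) Surjections localize, so $b_e(R)\le b_e(R_{\mf p})$. Also $\alpha(\mf m)=\alpha(\mf p)$.
\end{proof}

\appendix

\section{Simultaneous injections by counting}\label{linear}

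Here $k$ is an arbitrary field. Recall that $H(U)=\sum_{h\in H}h(U)$.

\begin{theorem}\label{count}
Let $V,W$ be finite-dimensional $k$-vector spaces, $H\subseteq\Hom_k(V,W)$ be a subspace, $t=\dim V$, and $n\ge1$. Suppose that
\[
\dim H(U)\ge(n+t+1)\dim U\qquad\text{for every subspace }U\subseteq V.
\]
Then there are $h_1,\dots,h_n\in H$ such that the map $V^n\to W$, $(v_1,\dots,v_n)\mapsto\sum h_i(v_i)$, is injective.
\end{theorem}
\begin{proof}
For $v=(v_1,\dots,v_n)\in V^n$, consider the linear map
\[
E_v\colon H^n\to W,\qquad (h_1,\dots,h_n)\mapsto\sum h_i(v_i).
\]
We need a point of $H^n$ that lies in no $\ker E_v$ with $v\neq0$. Fix bases of $V$, $W$, and $H^n\cong k^m$. A nonzero $v$ is then a $t\times n$ matrix of some rank $r$ with $1\le r\le t$, and we have two facts.
\begin{itemize}
\item[(i)] $v=AB$ for a $t\times r$ matrix $A$ and an $r\times n$ matrix $B$ over $k$. Together, $A$ and $B$ have $r(n+t)$ entries.
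\item[(ii)] $\rank E_v\ge r(n+t+1)$. Indeed, the $h_i$ vary independently, so the image of $E_v$ is $\sum_i Hv_i=H(U)$, where $U$ is the $r$-dimensional span of the $v_i$.
\end{itemize}

Suppose that $k$ is finite, with $q$ elements. By (i) there are at most $q^{r(n+t)}$ matrices $v$ of rank $r$. By (ii) the union of all the kernels has at most
\[
\sum_{r=1}^t q^{r(n+t)}\,q^{m-r(n+t+1)}=q^m\sum_{r=1}^tq^{-r}<q^m
\]
elements, so it is not all of $H^n$.

Suppose that $k$ is infinite, with algebraic closure $\bar k$. The entries of the matrix of $E_{AB}$ are polynomials in those of $A$ and $B$. For $1\le r\le t$ we may therefore form the locally closed set
\[
Z_r=\left\{(A,B,h)\in\bar k^{\,r(n+t)}\times\bar k^{\,m}\ \middle|\ \rank E_{AB}\ge r(n+t+1),\ E_{AB}(h)=0\right\}.
\]
Its nonempty fibers over the points $(A,B)$ have dimension at most $m-r(n+t+1)$. Hence $Z_r$ is empty or has dimension at most $m-r<m$. Some nonzero polynomial $f$ over $\bar k$ thus vanishes on the projections of $Z_1,\dots,Z_t$ to $\bar k^{\,m}$. As $k$ is infinite, there is $h\in k^m$ with $f(h)\ne0$. If $E_v(h)=0$ for some $v\in V^n$ of rank $r\ge1$, then (i) and (ii) give a point $(A,B,h)\in Z_r$, which forces $f(h)=0$. So $h$ is the required point.
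\end{proof}

The error $t+1$ cannot be replaced by a function of smaller order.

\begin{example}\label{wedge}
Let $\dim V=t\ge1$ and $W=\bigwedge^2V$, and let $H$ consist of the maps $v\mapsto a\wedge v$ for $a\in V$. No member of $H$ is injective, because $a\wedge a=0$. On the other hand, if $\dim U=r$, then $H(U)$ is the kernel of $\bigwedge^2V\to\bigwedge^2(V/U)$, so
\[
\dim H(U)=\binom t2-\binom{t-r}2=\frac{r(2t-r-1)}2\ge\frac{t-1}{2}\,\dim U.
\]
Taking $n=1$, we see that Theorem~\ref{count} fails if $t+1$ is replaced by $(t-3)/2$.
\end{example}

\end{document}
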